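\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sh}{\sharp}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\af}{a_{\rm f}}
\newcommand{\as}{a_{\rm s}}
\newcommand{\am}{a_{\rm m}}
\title[A pathwise proof of stability with transport noise]{A pathwise proof of stability for stratified Couette flow with vanishing transport noise}
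\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a short pathwise proof of a theorem of L.~Zhang on
the stability of stratified Couette flow in the three-dimensional
Boussinesq system with affine transport noise. We recover all the
thresholds, decay rates and probability bounds of that theorem. In
addition, one event serves all initial data, and every real Sobolev index
$s>5/2$ is allowed. The only probabilistic estimate is a maximal
inequality, applied to two sequences of independent random variables built
from the Brownian path. On the resulting event, stability follows from
deterministic energy estimates and a single continuity argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
In this paper, we reprove the main result of Zhang~\cite{Z} by an argument
that treats one Brownian path at a time. The setting is
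$\Omega=\T_x\times\R_y\times\T_z$ with $\T=\R/2\pi\mathbb Z$. The Couette
flow $ye_x$ is stably stratified in the direction $y$ with Richardson
number $\beta^2$, and viscosity and thermal diffusivity both equal $\nu$.
Velocity and temperature are also carried by the random spanwise shear
$\rho ye_z\circ\dd W_t$, where $W$ is a real Brownian motion. A
perturbation $(u,\theta)$ of this state solves
\begin{equation}\label{model}
\left\{\begin{aligned}
 \dd u+\mathcal P\big[y\partial_xu+u^2e_x+(u\cdot\nabla)u+\beta\theta e_y\big]\dd t
       +\rho\mathcal P(y\partial_zu)\circ\dd W_t&=\nu\Delta u\,\dd t,\\
 \dd\theta+\big[y\partial_x\theta+u\cdot\nabla\theta-\beta u^2\big]\dd t
       +\rho y\partial_z\theta\circ\dd W_t&=\nu\Delta\theta\,\dd t,\\
 \nabla\cdot u=0,\qquad (u,\theta)|_{t=0}&=(u_{\rm in},\theta_{\rm in}).
\end{aligned}\right.
\end{equation}
Here $u=(u^1,u^2,u^3)$, $\mathcal P$ is the Leray projection, and $\circ$
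is the Stratonovich product.

Two decay rates govern the problem:
\[
 \lambda=\nu^{1/3},\qquad \mu=\nu+\rho\sqrt\nu .
\]
The Couette shear damps the $x$-dependent modes at rate $\lambda$. The
noise and the viscosity damp the modes that depend on $z$ but not on $x$
at a rate comparable to $\mu$. The $(x,z)$ averages only diffuse. Zhang
showed that, for suitable $\rho$ tending to zero with $\nu$, this yields
stability with high probability for perturbations of size $\nu^{5/6}$.

\subsection{Related literature}\leavevmode\par

\texttt{(I) Stratified Couette flow without noise.}
Symmetrized energies for $\beta>1/2$ were used by Bianchini, Coti Zelati
and Dolce~\cite{BCD} in two dimensions, and by Coti Zelati and Del
Zotto~\cite{CD} in three. Coti Zelati, Del Zotto and Widmayer~\cite{CDW}
obtained the nonlinear threshold $\nu^{11/12}$ on $\Omega$ for $\rho=0$
and localized data. Bounded weights that produce extra damping go back to
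Alinhac~\cite{A}; for their use near Couette flow, see Bedrossian, Germain
and Masmoudi~\cite{BGM}.

\texttt{(II) Random shears and partitions of a path.}
A linear shear that is white in time is the passive scalar model of
Majda~\cite{M}. Sharp dissipation rates for stochastic shear flows are due
to Coti Zelati, Hairer and Villringer~\cite{CHV}. For the Keller--Segel
system with a stochastic Couette flow, Kong and Tawri~\cite[Section~4]{KT}
measure the dissipation on time blocks by independent copies of
$\inf_x\int_0^1(W_t-x)^2\dd t$. We use the same block variables. We also
cut the path into intervals of unit oscillation and lose a fixed factor on
each. This device is familiar from the greedy partitions of Cass, Litterer
and Lyons~\cite{CLL}.

\texttt{(III) The original proof.}
The closest work is \cite{Z}, whose proof is the only one known to us. We
take from it the choice of unknowns and energies, the nonlinear estimates
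of Section~\ref{sec:nonlinear} \cite[Lemmas~5.1 and~5.2]{Z}, and the way
physical damping is read off from the energy \cite[Lemma~5.7]{Z}. All of
these are proved below, and no result of \cite{Z} is assumed. What is new
is the treatment of the noise and the resulting bootstrap.

\subsection{Main result}
Put $w(t)=\rho W_t$ and $g^\sh(t,x,y,z)=g(t,x+ty,y,z+w(t)y)$. For a
frequency $\xi=(k,\eta,\ell)\in\mathbb Z\times\R\times\mathbb Z$, let
\[
 \eta_t=\eta-kt-\ell w(t),\quad \xi_t=(k,\eta_t,\ell),\quad r=|\xi_t|,\quad
 h=(k^2+\ell^2)^{1/2},\quad \lambda_k=\nu^{1/3}|k|^{2/3},
\]
so that $\widehat{g^\sh}(t,\xi)=\widehat g(t,\xi_t)$. We write
$\int\dd\xi$ for $\sum_{k,\ell}\int\dd\eta$. For functions of $\xi$ we set
\[
 \|g\|_\sigma^2=\int\av\xi^{2\sigma}|g|^2\dd\xi,\qquad \|g\|=\|g\|_s,
 \qquad \av\xi=(1+|\xi|^2)^{1/2},
\]
and we denote the corresponding space by $H^\sigma$ as well.

Let $(\bar k,\bar\ell)=(k,\ell)/h$ if $h>0$, and $(\bar k,\bar\ell)=(0,1)$
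if $h=0$. The vectors
\[
 e_g=r^{-1}(-\bar k\eta_t,\,h,\,-\bar\ell\eta_t),\qquad
 e_v=(\bar\ell,0,-\bar k)
\]
are orthonormal and span $\xi_t^\perp$. Define the amplitudes by
\[
 \widehat{u^\sh}=ve_g+be_v,\quad \vt=\widehat{\theta^\sh},\quad
 p=b+\beta^{-1}\bar\ell\vt,\quad X=(v,\vt),\quad a=(v,\vt,p).
\]
Then $|a|$ is comparable to $|(\widehat{u^\sh},\vt)|$, with constants
depending on $\beta$. Let $\af,\as,\am$ be the restrictions of $a$ to the
\emph{fast} modes $k\ne0$, the \emph{simple-zero} modes $k=0\ne\ell$, and
the \emph{mean} modes $h=0$. With $a_0=\as+\am$ and $J=r|X|^2+|p|^2$, the
energies are
\begin{gather*}
 E_0=\|a_0\|^2,\qquad G_0=\|ra_0\|^2,\qquad S=\|\as\|,\qquad G_{\rm s}=\|r\as\|^2,\\
 (E,D,L)=\int_{k\ne0}\av\xi^{2s}\,(1,r^2,\lambda_k)\,J\,\dd\xi .
\end{gather*}

In physical space, $g_0$ is the $x$ average of $g$ and
$g_{\rm nz}=g-g_0$. Let
$Y_0=(u_0^2,u_0^3,\theta_0,u_0^1+\beta^{-1}\theta_0)$, let $m$ be its $z$
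average, and let $m_{\rm nl}(t)=m(t)-e^{\nu t\partial_{yy}}m(0)$. On $k=0$
we have $|a|=|\widehat{Y_0^\sh}|$. Hence $E_0,G_0,S,G_{\rm s}$ are the
quantities so named in \cite{Z}, and $E,D,L$ are
$E_{\rm nz},D_{\rm nz},L_{\rm nz}$ there. Strong solutions are defined in
Section~\ref{sec:local}.

\begin{theorem}\label{main}
Let $s>5/2$ and $\beta>1/2$. There are $c=c_{s,\beta}>0$ and an absolute
constant $\kappa>0$ with the following property. Suppose that
\[
 0<\nu\le1,\qquad \rho\ge0,\qquad \rho^2\le c\lambda,\qquad \mu\le\lambda,
 \qquad 0<\zeta<1 .
\]
Then there is an event $\Gamma_\zeta$, the same for all initial data, with
$\Prob(\Gamma_\zeta)\ge1-\zeta$, for which the following holds. Let
$(u_{\rm in},\theta_{\rm in})\in H^s(\Omega)$ be deterministic, with
$\nabla\cdot u_{\rm in}=0$ and $E(0)<\infty$. Put
\[
 \eps_0^2=E_0(0),\qquad \alpha^2=E(0),\qquad \eps^2=\eps_0^2+\alpha^2,\qquad
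 \delta=\eps_0+\frac{\alpha^2}{\sqrt{\nu\lambda}},
\]
and assume that
\begin{equation}\label{small}
 \alpha\le c\zeta^{1/4}\min\{\nu^{3/4},\nu^{7/12}\mu^{1/4}\},\qquad
 \eps_0\le c\zeta^{1/4}\min\{\nu^{5/6},\sqrt{\nu\mu}\}.
\end{equation}
Then \eqref{model} has a unique maximal strong solution. On $\Gamma_\zeta$
it is global and satisfies \textup{(i)} and \textup{(ii)}, where $C_\zeta$
depends only on $s,\beta,\zeta$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=6pt]
\item \textup{\texttt{Energy and dissipation.}}
\begin{align}
 \sup_{t\ge0}(E_0+E)+\int_0^\infty[\nu(G_0+D)+L]\,\dd t&\le C_\zeta\eps^2,\label{total}\\
 \sup_{t\ge0}E_0+\nu\int_0^\infty G_0\,\dd t&\le C_\zeta\delta^2,\label{zero}\\
 \sup_{t\ge0}e^{\lambda t/8}E+\int_0^\infty e^{\lambda t/8}(\nu D+L)\,\dd t&\le C_\zeta\alpha^2,\label{fast}\\
 \sup_{t\ge0}e^{\kappa\mu t}S^2+\nu\int_0^\infty e^{\kappa\mu t}G_{\rm s}\,\dd t&\le C_\zeta\delta^2,\label{simple}\\
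 \sup_{t\ge0}\|m_{\rm nl}\|_{H^s}^2+\nu\int_0^\infty\|\partial_ym_{\rm nl}\|_{H^s}^2\dd t
 &\le C_\zeta\Big(\frac{\delta^4}{\nu\mu}+\frac{\alpha^4}{\nu\lambda}\Big).\label{mean}
\end{align}
The last bound also holds for $m$, with $\|m(0)\|_{H^s}^2$ added inside
the parentheses.
\item \textup{\texttt{Damping and convergence.}} For all $t\ge0$,
\begin{equation}\label{damping}
 \av t^{3/2}\|u^2_{\rm nz}(t)\|_{L^2}+\av t^{1/2}\|\theta_{\rm nz}(t)\|_{L^2}
 \le C_\zeta\,\alpha\,e^{-\lambda t/32}.
\end{equation}
Each of $m$, $(u^\sh,\theta^\sh)$ and $(u,\theta)$ tends to zero in $H^s$
as $t\to\infty$.
\item \textup{\texttt{Perturbation scales.}} Condition \eqref{small} holds
if $\eps\le c\zeta^{1/4}\min\{\nu^{5/6},\sqrt{\nu\mu}\}$. For fixed
$\zeta$ it admits the following orders, where $\rho_0>0$ is fixed and
small, and $\nu$ is small in the first two columns.
\begin{center}
\begin{tabular}{@{}cccc@{}}
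\toprule
 &$\rho=\rho_0\nu^{1/6}$&$\rho=\nu^{1/4}$&$\rho=0$\\
\midrule
$\alpha$&$\nu^{3/4}$&$\nu^{37/48}$&$\nu^{5/6}$\\
$\eps_0$&$\nu^{5/6}$&$\nu^{7/8}$&$\nu$\\
\bottomrule
\end{tabular}
\end{center}
The case $\eps_0=0$ is included.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~1.1]{Z}. There $s\ge3$ is an
integer, and the event is allowed to depend on the datum
\cite[Remark~1.2]{Z}. Our event is determined by $W$ and the parameters
$\nu,\rho,\beta,\zeta$.
\end{remark}

\subsection{Difficulties and main ideas of the proof}
The amplitudes are absolutely continuous in time, but the natural energy
of the fast modes has coefficients that depend on the rough function
$\eta_t$. In \cite{Z} this energy is differentiated by It\^o's formula,
which gives bounds in expectation. The nonlinear argument is then carried
out with moments. It uses an exact Feynman--Kac kernel, conditional $L^p$
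smoothing for adapted fluxes, a Poisson equation for a correcting weight,
compensated supermartingales, and a continuation of the solution past a
stopping time. We never differentiate $w$ in an estimate, and we need none
of these tools.

\texttt{Step 1 (Freezing the noise).}
While $w$ moves by at most one, we freeze it in the coefficients of the
fast energy. The resulting error is $O(|k|h/r^2)$. A term of this size is
present even when $\rho=0$, and its time integral is bounded. Each unit
displacement of $w$ therefore costs a fixed factor. There are about
$\rho^2t$ such displacements up to time $t$, so the decay at rate
$\lambda$ pays for them.

\texttt{Step 2 (Damping on blocks).}
On a time block of length $1/\mu$, all simple-zero modes are damped by a
common factor that is determined by the variance of the path on that
block. These factors are independent and have a universal law.

\texttt{Step 3 (One event and one bootstrap).}
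A maximal inequality controls the cumulative loss in Step~1 and the
cumulative gain in Step~2. On the resulting event, Gronwall's lemma
propagates the single bound
\[
 E_0(t)+\nu\int_0^tG_0\,\dd t'+\frac{E(t)^2}{\nu\lambda}\ll\nu\mu .
\]

\subsection{Organization of the paper}
Section~\ref{sec:local} treats local solutions. Section~\ref{sec:linear}
contains the linear estimates and defines the event.
Section~\ref{sec:nonlinear} bounds the quadratic terms, and
Section~\ref{sec:stability} proves Theorem~\ref{main}. Throughout, $s>5/2$
and $\beta>1/2$, and $C$ denotes constants that depend only on $s$ and
$\beta$.

\section{Amplitude equations and local solutions}\label{sec:local}

On the Fourier side, $y\partial_x$ and $y\partial_z$ act as
$-k\partial_\eta$ and $-\ell\partial_\eta$. We have $\partial_\eta e_v=0$,
and $\partial_\eta e_g$ is orthogonal to both $e_g$ and $e_v$, so it is
removed by $\mathcal P$. The projected transport thus acts on each
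coordinate in this frame as a scalar transport. By the Stratonovich chain
rule, it disappears when we follow $\xi_t$. Since
$\widehat{(u^2)^\sh}=hv/r$, system \eqref{model} becomes
\begin{equation}\label{amp}
\left\{\begin{aligned}
 \partial_tv+\nu r^2v&=\frac{k\eta_t}{r^2}v-\frac{\beta h}{r}\vt+f_v,\\
 \partial_t\vt+\nu r^2\vt&=\frac{\beta h}{r}v+f_\vt,\\
 \partial_tp+\nu r^2p&=f_p .
\end{aligned}\right.
\end{equation}
In the last line, the term $-\ell v/r$ from the equation for $b$ has
cancelled against $\beta^{-1}\bar\ell$ times the buoyancy term. The
nonlinear terms are $f_v=e_g\cdot N_u$, $f_\vt=N_\theta$ and
$f_p=e_v\cdot N_u+\beta^{-1}\bar\ell N_\theta$, where
\begin{equation}\label{N}
 (N_u,N_\theta)(\xi)=-ic_0\int\big(\xi_t\cdot\widehat{u^\sh}(\xi')\big)\,
       (\widehat{u^\sh},\vt)(\xi'')\,\dd\xi',\qquad \xi''=\xi-\xi',
\end{equation}
and $c_0$ is the constant of Fourier normalization. We write
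$f=(f_v,f_\vt,f_p)$ and $f_X=(f_v,f_\vt)$. Note that
$|f|\le Cr\,(|a|*|a|)$, and recall the algebra inequality
\begin{equation}\label{algebra}
 \|g_1*g_2\|_\sigma\le C_\sigma\|g_1\|_\sigma\|g_2\|_\sigma,\qquad \sigma>3/2 .
\end{equation}

A \emph{strong solution} with lifetime $\tau$ is an adapted process
$(u,\theta)$, with $\nabla\cdot u=0$, whose amplitudes solve \eqref{amp}
and which lies in $C([0,T];H^s)\cap L^2(0,T;H^{s+1})$ for all $T<\tau$,
almost surely. This is the class of \cite[Proposition~2.3]{Z}, where the
same change of unknowns is written as a transport group. On a bounded time
interval, $r$ is comparable to $|\xi|$ and translation in $\eta$ is
strongly continuous. So $(u,\theta)$ has the stated regularity exactly
when $a$ does.

\begin{proposition}\label{local}
For divergence-free data in $H^s$, there is a unique maximal strong
solution. Its lifetime $\tau_*$ is a positive stopping time, and $\|a\|$
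is unbounded on $[0,\tau_*)$ if $\tau_*<\infty$. If $E(0)<\infty$, then
$E$ is continuous and $D$ is locally integrable on $[0,\tau_*)$.
\end{proposition}

\begin{proof}
Fix a path and $T<\infty$. Let $C_T$ denote constants that may also depend
on $\nu$, $T$ and $\max_{[0,T]}|w|$. A solution of
$\partial_ta+\nu r^2a=g$ satisfies
\[
 \partial_t|a|^2+\nu(1+r^2)|a|^2\le2\nu|a|^2+\nu^{-1}(1+r^2)^{-1}|g|^2 .
\]
Apply Gronwall's lemma for each $\xi$ and then integrate in $\xi$. For
$t\le T$ and any $\sigma$, this gives
\begin{equation}\label{heat}
 \sup_{[0,t]}\|a\|_\sigma^2+\int_0^t\|a\|_{\sigma+1}^2\dd t'
 \le C_T\Big(\|a(0)\|_\sigma^2+\int_0^t\|g\|_{\sigma-1}^2\dd t'\Big).
\end{equation}
When the right side is finite, $a$ is continuous in $H^\sigma$ by
dominated convergence.

Let $g_t(a)$ be the right side of \eqref{amp}. Its linear coefficients are
bounded, so by \eqref{algebra} the map $g_t:H^s\to H^{s-1}$ is Lipschitz
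on balls, uniformly in $t\le T$. Replace $g_t(a)$ by $g_t(\pi_na)$, where
$\pi_n$ is the radial retraction of $H^s$ onto the ball of radius
$n>\|a(0)\|$. By \eqref{heat}, the Picard iterates of the modified
equation obey
\[
 \sup_{[0,t]}\|a^{j+1}-a^j\|^2\le C_{T,n}\int_0^t\|a^j-a^{j-1}\|^2\dd t' .
\]
Hence they converge on every $[0,T]$ to a solution $a_n$, and the same
inequality gives uniqueness. Each iterate on $[0,t]$ is a Borel function
of $w|_{[0,t]}$, so $a_n$ is adapted. It solves \eqref{amp} up to the
stopping time $\tau_n=\inf\{t:\|a_n(t)\|\ge n\}>0$. By uniqueness, the
$a_n$ patch together to a solution on $[0,\tau_*)$, where
$\tau_*=\lim\tau_n$, and any other solution agrees with it. If
$\tau_*<\infty$, then $\|a(\tau_n)\|=n$ for all $n$, so the solution is
maximal.

Finally, let $T<\tau_*$ and $E(0)<\infty$, so that
$\one_{k\ne0}X(0)\in H^{s+1/2}$. Interpolation gives
$a\in L^4(0,T;H^{s+1/2})$, and then $g_t(a)\in L^2(0,T;H^{s-1/2})$ by
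\eqref{algebra}. Applying \eqref{heat} with $\sigma=s+1/2$ shows that
$\one_{k\ne0}X$ lies in $C([0,T];H^{s+1/2})\cap L^2(0,T;H^{s+3/2})$. This
proves the claims on $E$ and $D$.
\end{proof}

\section{Linear enhanced dissipation}\label{sec:linear}

The first two lemmas concern \eqref{amp} at one frequency and hold for
every continuous path. In them $f$ is treated as a given force.

\subsection{A frozen symmetrizer for fast waves}

\begin{lemma}\label{frozen}
There is $M=M_\beta\ge e$ with the following property. Suppose that
$|w(t)-w(t_0)|\le1$ on $I=[t_0,t_1]$. Then for $k\ne0$ there is a quadratic
form $H=H(t,\xi)$ in $a(t,\xi)$ such that, on $I$,
\begin{gather}
 M^{-1}J\le H\le MJ,\label{equiv}\\
 \partial_tH+(\nu r^2+\lambda_k+r^{-2})H\le C\big(r|X||f_X|+|p||f_p|\big).\label{Hineq}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tilde\eta=\eta-kt-\ell w(t_0)$ and $\tilde r=(h^2+\tilde\eta^2)^{1/2}$.
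Since $|\ell|\le h\le\min\{r,\tilde r\}$,
\begin{equation}\label{close}
 |\tilde r-r|\le|\tilde\eta-\eta_t|\le h,\qquad r/2\le\tilde r\le2r .
\end{equation}
Put $q=\operatorname{Re}(v\bar\vt)$ and
\[
 F=\tilde r|X|^2-\frac{k\tilde\eta}{\beta h}\,q+|p|^2 .
\]
The middle term is at most $\tilde r|X|^2/(2\beta)$ in modulus. As
$2\beta>1$, the form $F$ is comparable to $J$.

In $\partial_tF$, viscosity contributes $-2\nu r^2F$, and the force
contributes at most the right side of \eqref{Hineq}. The other terms of
\eqref{amp} contribute $2k\eta_tr^{-2}|v|^2$ to $\partial_t|X|^2$ and
$k\eta_tr^{-2}q+\beta hr^{-1}(|v|^2-|\vt|^2)$ to $\partial_tq$. Since
$\partial_t\tilde\eta=-k$ and $\partial_t\tilde r=-k\tilde\eta/\tilde r$,
the remaining part of $\partial_tF$ is
\[
 k\Big(\frac{2\tilde r\eta_t}{r^2}-\frac{\tilde\eta}{\tilde r}-\frac{\tilde\eta}{r}\Big)|v|^2
 +k\Big(\frac{\tilde\eta}{r}-\frac{\tilde\eta}{\tilde r}\Big)|\vt|^2
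 +\frac{k^2}{\beta h}\,\frac{h^2+\eta_t(\eta_t-\tilde\eta)}{r^2}\,q .
\]
By \eqref{close}, each of $\tilde r\eta_t/r^2$, $\tilde\eta/r$ and
$\tilde\eta/\tilde r$ is within $2h/r$ of $\eta_t/r$, and the last fraction
is at most $2h/r$ in modulus. Also $k^2/h\le|k|$. The whole expression is
therefore bounded in modulus by $C|k|hr^{-1}|X|^2\le C_0|k|hr^{-2}F$, with
$C_0=C_0(\beta)$. Set
\[
 \phi=(C_0+1)\frac{|k|h}{r^2}+\lambda_k\one_{\{\nu r^2<\lambda_k\}},\qquad
 H=\exp\Big(-\int_{t_0}^t\phi\,\dd t'\Big)F .
\]
Then \eqref{Hineq} holds, because $|k|h\ge1$ and
$\nu r^2+\lambda_k\one_{\{\nu r^2<\lambda_k\}}\ge\lambda_k$.

For \eqref{equiv} it remains to bound $\int_I\phi\,\dd t$. The frozen
frequency $\tilde\eta$ moves with constant speed $|k|$, so
\[
 \int_I\frac{|k|h}{r^2}\,\dd t\le4\int_\R\frac{h\,\dd\tilde\eta}{h^2+\tilde\eta^2}=4\pi .
\]
Moreover, $\nu r^2<\lambda_k$ forces
$|\tilde\eta|<2(\lambda_k/\nu)^{1/2}=2|k|/\lambda_k$, which can last for a
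time at most $4/\lambda_k$. Hence $\int_I\phi\,\dd t\le4\pi(C_0+1)+4$.
\end{proof}

\subsection{Block damping of simple-zero modes}
For $n\ge1$ let $I_n=[(n-1)/\mu,n/\mu]$, and define
\[
 V_n=\mu^2\inf_{x\in\R}\int_{I_n}(W_t-x)^2\dd t,\qquad
 \gamma_n=\tfrac18\min\{1,V_n\},\qquad
 \Lambda(t)=\sum_{1\le n\le\mu t}\gamma_n .
\]
Note that $0\le\Lambda(t)\le\mu t/8$.

\begin{lemma}\label{block}
For $k=0$,
\begin{equation}\label{zeromode}
 \partial_t|a|^2+\nu r^2|a|^2\le\nu^{-1}r^{-2}|f|^2 .
\end{equation}
If also $\ell\ne0$, then
\begin{equation}\label{blockineq}
 e^{\Lambda(t)}|a(t)|^2\le2|a(0)|^2+2\nu^{-1}\int_0^te^{\Lambda}r^{-2}|f|^2\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ the linear coupling in \eqref{amp} is skew-symmetric. Thus
$\partial_t|a|^2+2\nu r^2|a|^2\le2|a||f|$, which gives \eqref{zeromode}.

Let $\ell\ne0$, and put $\chi=\rho\sqrt\nu/\mu\in[0,1)$, so that
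$\nu/\mu=1-\chi$. From $r^2\ge1+(\eta/\ell-\rho W_t)^2$ and
$1-\chi+\chi^2\ge3/4$ we get
\[
 \nu\int_{I_n}r^2\dd t\ge1-\chi+\chi^2V_n\ge\gamma_n .
\]
All blocks with $\mu t'<n\le\mu t$, except perhaps the first, lie in
$[t',t]$. Hence $\nu\int_{t'}^tr^2\ge\Lambda(t)-\Lambda(t')-1/8$.
Integrating \eqref{zeromode} with the factor $\exp(\nu\int_0^tr^2)$ now
gives \eqref{blockineq}.
\end{proof}

\subsection{The Brownian event}
Let $T_0=0$ and $T_{j+1}=\inf\{t>T_j:|w(t)-w(T_j)|=1\}$. If $\rho=0$, then
$T_j=\infty$ for $j\ge1$. In every case $T_j\to\infty$, by continuity of
$w$.

\begin{lemma}\label{event}
There are $c_\beta>0$ and an absolute constant $\kappa\in(0,1/24]$ such
that, if $\rho^2\le c_\beta\lambda$ and $K\ge1$, then with probability at
least $1-2K^{-6}$,
\begin{align}
 M^{2j}&\le Ke^{\lambda T_j/4}\quad\text{for all }j\ge0,\label{A}\\
 e^{-\Lambda(t)}&\le2Ke^{-3\kappa\mu t}\quad\text{for all }t\ge0 .\label{B}
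\end{align}
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be positive, independent and identically distributed,
with $\E U_1^6\le1$. Then $(U_1\cdots U_n)^6$ is a nonnegative
supermartingale, and Ville's maximal inequality gives
\[
 \Prob\Big(\sup_nU_1\cdots U_n>K\Big)\le K^{-6}.
\]

For \eqref{A} we may assume $\rho>0$. By the strong Markov property and
scaling, the differences $T_j-T_{j-1}$ are independent copies of
$\rho^{-2}\tau$, where $\tau>0$ is the exit time of $W$ from $(-1,1)$.
Take $U_j=M^2e^{-\lambda(T_j-T_{j-1})/4}$. By dominated convergence,
$\E U_1^6=M^{12}\,\E e^{-3\lambda\tau/(2\rho^2)}\le1$ once
$\rho^2/\lambda$ is small in terms of $M$.

For \eqref{B}, note that $V_n$ depends only on the increments of $W$ on
$I_n$. So the $V_n$ are independent, and by scaling each has the law of
$\inf_x\int_0^1(W_t-x)^2\dd t$, which is almost surely positive. Define
$\kappa$ by $e^{-18\kappa}=\E e^{-6\gamma_1}$. Since $0<\gamma_1\le1/8$,
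we have $0<3\kappa\le1/8$. Take $U_n=e^{3\kappa-\gamma_n}$ and use the
bound on the product at $n=\lfloor\mu t\rfloor$.
\end{proof}

\section{Nonlinear product estimates}\label{sec:nonlinear}

The estimates of this section hold at a fixed time, with constants
independent of $t$ and $w$. We use repeatedly that $r\ge1$ on fast modes,
so that $\|\af\|^2\le E$ and $\|r\af\|^2\le D$.

\begin{lemma}\label{nlzero}
We have
\[
 \|\one_{k=0}\,r^{-1}f\|^2\le C(E_0S^2+E^2),\qquad
 \|\one_{h=0}\,r^{-1}f\|^2\le C(S^4+E^2).
\]
\end{lemma}

\begin{proof}
If $k=0$, the two inputs in \eqref{N} are both fast or both have $k=0$.
Two mean inputs contribute nothing, because $\xi_t$ is then vertical while
$\widehat{u^\sh}(\xi')$ is horizontal. Hence
$|f|\le Cr(|a_0|*|\as|+|\af|*|\af|)$. If $h=0$, the inputs have opposite
values of $\ell$, so $|a_0|$ may be replaced by $|\as|$. Now apply
\eqref{algebra}.
\end{proof}

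For fast outputs, put
\[
 \mathcal N=\int_{k\ne0}\av\xi^{2s}\big(r|X||f_X|+|p||f_p|\big)\dd\xi,\qquad
 Z=\int_{k\ne0}\av\xi^{2s}r^{-2}J\,\dd\xi .
\]

\begin{lemma}\label{nlfast}
For every $\varsigma>0$ there is $C_\varsigma=C(s,\beta,\varsigma)$ such
that
\[
 \mathcal N\le\varsigma\nu D+C_\varsigma\big(\psi E+\nu^{-3}E^2Z\big),\qquad
 \psi:=\nu^{-1}\big(E+\sqrt{E_0G_0}\big)+\nu^{-3}E_0^2 .
\]
\end{lemma}

\begin{proof}
Split each input $(\widehat{u^\sh},\vt)$ in \eqref{N} into its
\emph{horizontal part} $(\one_{k\ne0}\,be_v,0)$ and a remainder. The
remainder is bounded by $CR$, where
\[
 R=\one_{k\ne0}|X|+|a_0| .
\]
When $k\ne0$, at least one input is fast. So the terms that contain a
remainder contribute at most $Cr(R*|\af|)$ to $|f|$.

Two horizontal parts contribute nothing to $f_\vt$, and at most
$Cr(|\af|*|\af|)$ to $|f_p|$. In $f_v$ they appear as $b(\xi')b(\xi'')$
times a coefficient of modulus
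\[
 c_0\,|\xi_t\cdot e_v(\xi')|\,|e_g(\xi)\cdot e_v(\xi'')|
 \le c_0\,h^{-1}|\xi\cdot e_v(\xi')|\,|\xi\cdot e_v(\xi'')|
 \le c_0\min\{h',h''\},
\]
where $h'=h(\xi')$ and $h''=h(\xi'')$. The first inequality holds because
$e_v$ has no vertical component. For the second, both scalar products are
at most $h$ in modulus. Since $\xi'\cdot e_v(\xi')=\xi''\cdot e_v(\xi'')=0$,
they are also at most $h''$ and $h'$ respectively. Now
\[
 \av\xi^s\min\{h',h''\}\le C\big(\av{\xi'}^sh''+\av{\xi''}^sh'\big),
 \qquad \|h\af\|_{L^1}\le C\|\af\|,
\]
the latter because $s>5/2$. By Young's convolution inequality, this part
of $f_v$ has $H^s$ norm at most $CE$.

By Cauchy--Schwarz, these bounds and \eqref{algebra} give
\[
 \mathcal N\le D^{1/2}\big(\|\one_{k\ne0}\,r^{-1/2}f_X\|+\|\one_{k\ne0}\,r^{-1}f_p\|\big)
 \le CD^{1/2}\big(\|r^{1/2}(R*|\af|)\|+E\big).
\]
The map $\xi\mapsto\xi_t$ is linear, so
$r(\xi)^{1/2}\le r(\xi')^{1/2}+r(\xi'')^{1/2}$. Using \eqref{algebra}
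again, we get
\[
 \|r^{1/2}(R*|\af|)\|\le C\big(\|r^{1/2}R\|\,\|\af\|+\|R\|\,\|r^{1/2}\af\|\big).
\]
Cauchy--Schwarz also yields
\[
 \|r^{1/2}\af\|^2\le\sqrt{ED},\qquad
 \|r^{1/2}R\|^2\le E+\sqrt{E_0G_0},\qquad
 \|R\|^2\le E_0+\sqrt{EZ},
\]
where the last bound uses $\|\one_{k\ne0}\,r^{-1/2}X\|^2\le Z$. Therefore
\[
 \mathcal N\le CD^{1/2}E^{1/2}\big(E+\sqrt{E_0G_0}\big)^{1/2}
       +CD^{3/4}E^{1/4}\big(E_0+\sqrt{EZ}\big)^{1/2}.
\]
Young's inequality with exponents $(2,2)$ and $(4/3,4)$ finishes the proof.
\end{proof}

\section{Full nonlinear stability}\label{sec:stability}

Assume from now on that $0<\nu\le1$, $\rho^2\le\lambda$ and
$\mu\le\lambda$. The second condition gives
\begin{equation}\label{mu}
 \mu\le2\nu^{2/3}.
\end{equation}
Fix $K\ge1$ and a path that satisfies \eqref{A} and \eqref{B}. Consider
the solution of Proposition~\ref{local} with $E(0)<\infty$, and set
\[
 Q(t)=E_0(t)+\nu\int_0^tG_0\,\dd t'+\frac{E(t)^2}{\nu\lambda}.
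\]
This function is continuous on $[0,\tau_*)$, and $Q(0)\le\delta^2$.

\subsection{The bootstrap estimate}

\begin{proposition}\label{boot}
There are $\eps_*\in(0,1)$ and $C_*\ge1$, depending only on $s$ and
$\beta$, such that the following holds. If $T<\tau_*$ and
$Q\le\eps_*\nu\mu$ on $[0,T]$, then
\begin{align}
 \sup_{[0,T]}e^{\lambda t/8}E+\int_0^Te^{\lambda t/8}(\nu D+L)\,\dd t&\le C_*K\alpha^2,\label{bfast}\\
 \sup_{[0,T]}Q+\sup_{[0,T]}e^{\kappa\mu t}S^2+\nu\int_0^Te^{\kappa\mu t}G_{\rm s}\,\dd t
   &\le C_*K^3\delta^2 .\label{bzero}
\end{align}
\end{proposition}

\begin{proof}
\emph{Fast modes.} By \eqref{mu}, the hypothesis gives
\[
 E_0\le2\eps_*\nu^{5/3},\qquad \int_0^TG_0\,\dd t\le2\eps_*\nu^{2/3},\qquad
 E^2\le2\eps_*\nu^3 .
\]
For the function $\psi$ of Lemma~\ref{nlfast}, Cauchy--Schwarz in time
then gives
\begin{equation}\label{psi}
 \int_0^t\psi\,\dd t'\le\sqrt{2\eps_*\nu}\;t+2\eps_*\sqrt{\lambda t}+4\eps_*^2\lambda t
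 \le C\sqrt{\eps_*}\,(1+\lambda t).
\end{equation}

On $[T_j,T_{j+1}]\cap[0,T]$, take $H$ from Lemma~\ref{frozen} and let
$\mathcal H_j=\int_{k\ne0}\av\xi^{2s}H\,\dd\xi$. The proof of that lemma
shows that $|\partial_tH|\le C(r^2J+r|X||f_X|+|p||f_p|)$. Both $D$ and
$\mathcal N$ are integrable in time, by Proposition~\ref{local} and
Lemma~\ref{nlfast}. So $\mathcal H_j$ is absolutely continuous, and
\eqref{equiv}--\eqref{Hineq} give
\[
 \mathcal H_j'+\frac\lambda2\mathcal H_j+\frac1{2M}(\nu D+L+Z)\le C\mathcal N .
\]
Apply Lemma~\ref{nlfast} with $C\varsigma=1/(4M)$. Since
$\nu^{-3}E^2\le2\eps_*$, the term containing $Z$ is absorbed when $\eps_*$
is small. With a constant $C_1=C_1(s,\beta)$, we are left with
\begin{equation}\label{Hj}
 \mathcal H_j'+\frac\lambda2\mathcal H_j+\frac1{4M}(\nu D+L)\le C_1\psi\,\mathcal H_j .
\end{equation}
By \eqref{psi}, we may also assume that
$C_1\int_0^t\psi\le1+\lambda t/8$. For $T_j\le t<T_{j+1}$, put
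\[
 \mathcal H=\mathcal H_j,\qquad
 \omega(t)=M^{-2j}\exp\Big(\frac{\lambda t}2-C_1\int_0^t\psi\,\dd t'\Big).
\]
The function
\[
 \omega(t)\mathcal H(t)+\frac1{4M}\int_0^t\omega\,(\nu D+L)\,\dd t'
\]
is nonincreasing between the times $T_j$, by \eqref{Hj}. It does not jump
up at $T_j$, because
$\mathcal H_j(T_j)\le ME(T_j)\le M^2\mathcal H_{j-1}(T_j)$. Hence it never
exceeds $M\alpha^2$. By \eqref{A}, $\omega(t)\ge(eK)^{-1}e^{\lambda t/8}$,
and \eqref{bfast} follows. In particular,
\begin{equation}\label{source}
 \sup_{[0,T]}\frac{E^2}{\nu\lambda}+\nu^{-1}\int_0^Te^{\lambda t/8}E^2\dd t
 \le CK^2\frac{\alpha^4}{\nu\lambda}\le CK^2\delta^2 .
\end{equation}

\emph{Zero modes.} Integrate \eqref{blockineq} against $\av\xi^{2s}$ and
use Lemma~\ref{nlzero}. Since $\nu^{-1}E_0\le\eps_*\mu$ and
$\Lambda(t)\le\lambda t/8$, estimate \eqref{source} yields
\[
 e^{\Lambda(t)}S(t)^2\le CK^2\delta^2+C\eps_*\mu\int_0^te^{\Lambda}S^2\dd t' .
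\]
Decrease $\eps_*$ so that $C\eps_*\le\kappa$. Gronwall's lemma and
\eqref{B} then give
\begin{equation}\label{Sdecay}
 S(t)^2\le CK^2\delta^2e^{\kappa\mu t-\Lambda(t)}\le CK^3\delta^2e^{-2\kappa\mu t}.
\end{equation}
Let $P=\mu S^2+\nu^{-1}E^2$. By \eqref{source}, \eqref{Sdecay} and
$\kappa\mu\le\lambda/8$, we have
$\int_0^Te^{\kappa\mu t}P\,\dd t\le CK^3\delta^2$. On the other hand,
\eqref{zeromode} and Lemma~\ref{nlzero} give
\[
 E_0'+\nu G_0\le CP,\qquad
 (e^{\kappa\mu t}S^2)'+\nu e^{\kappa\mu t}G_{\rm s}\le Ce^{\kappa\mu t}P .
\]
Integrating these in time and adding \eqref{source} proves \eqref{bzero}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness of the maximal solution are given by
Proposition~\ref{local}. Choose $c\le\min\{1/2,c_\beta\}$ with
$12c^2C_*\le\eps_*$. Put $K=(2/\zeta)^{1/6}$, and let $\Gamma_\zeta$ be the
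event on which \eqref{A} and \eqref{B} hold. Lemma~\ref{event} gives
$\Prob(\Gamma_\zeta)\ge1-\zeta$. We fix a path in this event.

\emph{Global existence and energy bounds.} By \eqref{small},
$\alpha^2/\sqrt{\nu\lambda}\le c^2\zeta^{1/2}\sqrt{\nu\mu}$. Hence
\[
 \delta\le2c\zeta^{1/4}\sqrt{\nu\mu},\qquad
 C_*K^3\delta^2\le6c^2C_*\nu\mu\le\tfrac12\eps_*\nu\mu .
\]
Thus $Q(0)\le\frac12\eps_*\nu\mu$, and Proposition~\ref{boot} improves the
bound $Q\le\eps_*\nu\mu$ on any $[0,T]$ to $Q\le\frac12\eps_*\nu\mu$. By
continuity, the latter holds on all of $[0,\tau_*)$. Then
$\|a\|^2\le E_0+E$ is bounded, so $\tau_*=\infty$. Letting $T\to\infty$ in
Proposition~\ref{boot} gives \eqref{zero}, \eqref{fast} and
\eqref{simple}. Since $\alpha\le\nu^{3/4}\le\sqrt{\nu\lambda}$, we have
$\delta\le\eps_0+\alpha$, and \eqref{total} follows.

\emph{The means.} For $h=0$, system \eqref{amp} is
$\partial_ta+\nu\eta^2a=f$. The components of $a$ are those of
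$\widehat m$, up to order and time-independent signs. By
Lemma~\ref{nlzero}, \eqref{fast} and \eqref{simple},
\begin{equation}\label{flux}
 \nu^{-1}\int_0^\infty\|\one_{h=0}\,\eta^{-1}f\|^2\dd t
 \le C_\zeta\Big(\frac{\delta^4}{\nu\mu}+\frac{\alpha^4}{\nu\lambda}\Big).
\end{equation}
Inequality \eqref{zeromode} holds for $\am$ and also for
$\am-e^{-\nu\eta^2t}\am(0)$. Integrating it gives \eqref{mean} and the
corresponding bound for $m$. It also gives
\[
 |\am(t)|^2\le e^{-\nu\eta^2t}|\am(0)|^2
   +\nu^{-1}\int_0^te^{-\nu\eta^2(t-t')}\eta^{-2}|f|^2\dd t' .
\]
By \eqref{flux} and dominated convergence, $\|\am(t)\|\to0$.

\emph{Physical variables.} Let $B=1+|w(t)|$. On $[T_j,T_{j+1})$ we have
$|w|\le j+1$, while \eqref{A} and $M\ge e$ give
$2j\le\log K+\lambda t/4$. Thus $B\le C_\zeta(1+\lambda t)$. For $k\ne0$,
\[
 \av t\le1+|k|t\le1+|\eta|+|\ell||w|+|\eta_t|\le3Br\av\xi .
\]
Using $h\le\av\xi$, we deduce that
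\[
 |\widehat{(u^2)^\sh}|^2\le\frac{h^2}{r^3}J\le27B^3\av t^{-3}\av\xi^5J,\qquad
 |\vt|^2\le\frac Jr\le3B\av t^{-1}\av\xi J .
\]
Since $2s>5$ and $g\mapsto g^\sh$ preserves the $L^2$ norm,
\[
 \av t^3\|u^2_{\rm nz}\|_{L^2}^2+\av t\|\theta_{\rm nz}\|_{L^2}^2
 \le CB^3E\le C_\zeta\alpha^2e^{-\lambda t/16},
\]
which proves \eqref{damping}.

The norms $\|\af\|$ and $\|\as\|$ decay exponentially and $\|\am\|\to0$,
so $(u^\sh,\theta^\sh)\to0$ in $H^s$. The physical $H^s$ norm has the
weight $\av{\xi_t}^s$ in place of $\av\xi^s$. These weights agree on the
mean modes. Elsewhere $\av{\xi_t}\le(B+t)\av\xi$, and this polynomial loss
is absorbed by the exponential decay. Hence $(u,\theta)\to0$ in $H^s$.

\emph{Scales.} We have $\nu^{5/6}\le\nu^{3/4}$, and $\mu\le\lambda$ gives
$\sqrt{\nu\mu}\le\nu^{7/12}\mu^{1/4}$. So the condition on $\eps$ in (iii)
implies \eqref{small}. In the three columns of the table, $\mu$ is of
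order $\nu^{2/3}$, $\nu^{3/4}$ and $\nu$. Substituting these into
\eqref{small} gives the stated orders.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.~Alinhac, \emph{The null condition for quasilinear wave
equations in two space dimensions I}, Invent. Math. \textbf{145} (2001),
597--618.

\bibitem{BGM} J.~Bedrossian, P.~Germain and N.~Masmoudi, \emph{On the
stability threshold for the 3D Couette flow in Sobolev regularity}, Ann.
of Math. (2) \textbf{185} (2017), 541--608.

\bibitem{BCD} R.~Bianchini, M.~Coti Zelati and M.~Dolce, \emph{Linear
inviscid damping for shear flows near Couette in the 2D stably stratified
regime}, Indiana Univ. Math. J. \textbf{71} (2022), 1467--1504.

\bibitem{CLL} T.~Cass, C.~Litterer and T.~Lyons, \emph{Integrability and
tail estimates for Gaussian rough differential equations}, Ann. Probab.
\textbf{41} (2013), 3026--3050.

\bibitem{CD} M.~Coti Zelati and A.~Del Zotto, \emph{Suppression of lift-up
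effect in the 3D Boussinesq equations around a stably stratified Couette
flow}, arXiv:2309.06426.

\bibitem{CDW} M.~Coti Zelati, A.~Del Zotto and K.~Widmayer,
\emph{Stability of viscous three-dimensional stratified Couette flow via
dispersion and mixing}, arXiv:2402.15312.

\bibitem{CHV} M.~Coti Zelati, M.~Hairer and D.~Villringer, \emph{A
stochastic RAGE theorem and enhanced dissipation for transport noise},
arXiv:2507.11422.

\bibitem{KT} F.~Kong and K.~Tawri, \emph{Suppression of blow-up in
two-dimensional Keller--Segel systems by stochastic Couette flows},
arXiv:2609.25551.

\bibitem{M} A.~J.~Majda, \emph{The random uniform shear layer: an explicit
example of turbulent diffusion with broad tail probability distributions},
Phys. Fluids A \textbf{5} (1993), 1963--1970.

\bibitem{Z} L.~Zhang, \emph{Vanishing transport noise enhances stability
of stratified Couette flow in the 3D Boussinesq system}, arXiv:2610.27650.

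\end{thebibliography}

\end{document}
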